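# Dynamic Bipartite Matching Markets with Arbitrary Compatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bipartite matching market with Poisson arrivals and departures in which compatibility is given by an arbitrary network of types. When all pairs are compatible with the same probability, waiting is known to reduce the fraction of unmatched agents from order $1/d$ to $e^{-\Omega(d)}$, where $d$ is the mean degree, provided that the planner learns of imminent departures. We determine how far this phenomenon extends, and show that it is governed by the cuts of the network. In every large regular market whose cuts grow at any polynomial rate, the optimal loss is $e^{-\Theta(d)}$. This covers expanders and lattices of dimension at least two. If the network is only connected, the loss is at most $e^{-\Omega(d^{2/3})}$, and on a cycle even an omniscient planner cannot improve the exponent. In every large connected market, an imbalance as small as $e^{-cd^{2/3}}$ restores the loss $e^{-\Theta(d)}$ for the short side. The proofs rest on an algorithm that keeps the pool exactly Poisson, which reduces matching to a linear flow problem.

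## 1 Introduction

A planner who runs a kidney exchange or a freight exchange can match agents at once, or can let the market thicken. Akbarpour, Li and Oveis Gharan [1] quantified this choice. If agents have mean degree $d$, a planner without departure information loses a fraction $\Omega(1/d)$ of them. A planner who waits until agents are about to leave loses only $e^{-\Omega(d)}$. Kakimura and Zhu [2] carried this conclusion to balanced bipartite markets, and also bounded the losses in unbalanced ones.

Both papers assume that all pairs are compatible with one common probability. Each names heterogeneous compatibility among the features that its model omits. Yet a carrier serves nearby shipments, and a worker has particular skills. We ask whether the exponential value of waiting is a property of Erdős–Rényi graphs or of matching markets in general.

Two obstacles arise. With many rare types, the pool is a sparse random graph that is biased by all earlier decisions, so the pool sizes no longer describe the market. Moreover, one region may by chance receive too many agents of one side, and this excess must be moved elsewhere before it perishes.

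### 1.1 Our Contributions

- We bound the optimal loss on an arbitrary compatibility network in terms of its cuts. The bounds do not depend on the number of types or on how rare they are.
- We prove lower bounds for an omniscient planner. They match the upper bounds up to the constant in the exponent, or up to a factor $\log d$ when the loss is polynomial.

**Model.** For this summary, consider a *regular* market. An agent on the short side sees compatible agents arrive at rate $(1+\eta)d$, and an agent on the long side sees them at rate $d$. The network is otherwise arbitrary. It is *connected* if every cut between two sets of arrival rate at least of order $d$ has weight $\Omega(d)$. It has *growing cuts* if the weight of a cut grows like some positive power of the arrival rate inside it. Section 2 gives the precise definitions, which do not require regularity.

**Theoretical Guarantee.** Table 1 lists our results. A balanced market without departure information always has loss at least $1/(2d+1)$.

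*Table 1. Loss of the short side in a regular market with total arrival rate at least $e^d$, for large $d$.*

| Network | Imbalance $\eta\le1$ | Online, with departure information | Omniscient lower bound |
|---|---|---|---|
| arbitrary | $0$ | $O(\log d/d)$ | $\Omega(1/d)$ on disjoint cliques |
| connected | $\le e^{-Cd^{2/3}}$ | $e^{-\Omega(d^{2/3})}$ | $e^{-O(d^{2/3})}$ on a cycle |
| connected | $\ge e^{-cd^{2/3}}$ | $e^{-\Omega(d)}$ | $e^{-O(d)}$ on every network |
| growing cuts | any | $e^{-\Omega(d)}$ | $e^{-O(d)}$ on every network |

Thus the exponential law of [1, 2] holds far beyond random graphs. Among connected markets it can fail only near exact balance, and then the exponent drops at worst to $d^{2/3}$.

**Technical Highlights.** Our algorithm avoids looking at waiting agents. The unexamined agents form a Poisson process, and a search for a partner removes only a smooth amount of its intensity. The state is therefore a vector of intensities with linear dynamics. We stabilize this vector in two ways. For growing cuts, a Hilbert-valued Nash inequality gives a linear controller with small variance on every link. For connected networks, we reduce to a path, and solve the problem there by shortest paths in the tree of all possible histories.

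### 1.2 Related Work

**Matching Market with Departures.** The closest works are [1, 2]. Later papers treat other lifetime distributions [3] and markets with two difficulty classes [4]. For general types, the literature gives constant-factor guarantees [5, 6] and regret bounds against a fluid benchmark [7]. Kohlenberg and Gurvich [8] find scaling laws for a two-sided queue. Banerjee, Kanoria and Qian [9] find the optimal loss exponent of a fixed closed network without abandonment. We know of no earlier exponential bound that is uniform over compatibility networks.

**Spatial Matching and Load Balancing.** The exponent $2/3$ comes from the $\log^{3/4}n$ law for *offline* matching in a square [10, 11, 12]. Our Appendix adapts the chaining argument behind that law (see [13]) to online decisions. Kanoria [14] studies online matching distances on a line. Kanoria, Montanari, Tse and Zhang [15] analyze linear controllers for balancing Gaussian supply on one- and two-dimensional power grids, a precursor of our flow problem. Multiscale flows and reductions along tours also appear in graphical allocation [16, 17]. Preserving the law of the pool is similar in spirit to [18]. We also borrow Nash's heat-flow method [19], facility-location clustering [20], and the tensorization argument of Maurey [21].

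### 1.3 Organization

Sections 2 and 3 give the model and the theorems, and Section 4 outlines the upper bounds. Section 5 constructs the algorithm, Section 6 constructs its controllers, and Section 7 proves the lower bounds. Section 8 concludes. The Appendix proves the lemma for a path.

## 2 Model Definition

**Bipartite Matching Market.** There is a finite set of types $V=\mathcal A\cup\mathcal B$. Agents of type $v$ arrive by a Poisson process of rate $\lambda_v$. The total rates of the two sides are $\Lambda_a\ge\Lambda_b$. Two agents of types $u\in\mathcal A$ and $v\in\mathcal B$ are compatible with probability $p_{uv}\in[0,1]$, independently over pairs. Each agent becomes *critical* after an independent exponential time of mean one, and perishes unless she is matched by then.

**Matching Algorithms.** Let $\mathbf L_b$ be the limit superior, as $T\to\infty$, of the expected number of $\mathcal B$-agents who perish by time $T$, divided by $\Lambda_bT$. Both sides are matched equally often, so the total loss is
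$$\frac{\Lambda_a-\Lambda_b+2\Lambda_b\mathbf L_b}{\Lambda_a+\Lambda_b}.$$
It therefore suffices to study $\mathbf L_b$. We compare three planners, all of whom know the parameters. $\mathsf{OPT}$ is the best online algorithm without departure information. $\mathsf{OPT}^c$ is the best online algorithm that is told when an agent becomes critical and may match her at that moment. $\mathsf{OMN}$ knows the whole future.

**Fluid Matchings.** Let $x_{uv}=x_{vu}\ge0$ be weights on pairs of types from opposite sides, and put $w_v=\sum_ux_{uv}$.

**Definition 2.1.** Let $d\ge2$ and $0\le\eta\le1$. The market is *$(d,\eta)$-thick*, with fluid matching $x$, if
$$w_v=\lambda_v\ \ (v\in\mathcal B),\qquad (1+\eta)w_u\le\lambda_u\ \ (u\in\mathcal A),\qquad x_{uv}\le\frac{p_{uv}w_uw_v}{d}.$$

The last condition says that every agent has a real choice among about $d$ partners. A market is *regular* if $\sum_up_{uv}\lambda_u=(1+\eta)d$ for all $v\in\mathcal B$ and $\sum_vp_{uv}\lambda_v=d$ for all $u\in\mathcal A$. Every regular market is $(d,\eta)$-thick with $x_{uv}=p_{uv}\lambda_u\lambda_v/((1+\eta)d)$.

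We ignore types with $w_v=0$. A *link* is a pair $e=uv$ with $x_e>0$. Write $w(S)=\sum_{v\in S}w_v$, and write $x(\partial S)$ for the weight of the links leaving $S$. The total weight is $W=w(V)=2\Lambda_b\ge2d$. The links inside $S$ weigh at most $w(S)^2/(4d)$, so
$$x(\partial S)\ge w(S)/2\qquad\text{whenever }w(S)\le d.\tag{1}$$

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the parameters $\gamma,\alpha$ below and on the lattice dimension, where these occur. The upper bounds are trivial for bounded $d$, so their proofs assume that $d$ is large.

## 3 Main Results

### 3.1 Upper Bounds

Put $m_k=2^kd$, and define
$$\Phi_k=\min\{x(\partial S):m_{k-1}<w(S)\le m_k\},\qquad R_N=\frac1d+\sum_{k=1}^N\frac1{\Phi_k},$$
where $\min\emptyset=\infty$.

**Theorem 3.1.** *In every $(d,\eta)$-thick market, for every $N\ge0$ and $M=2^Nd$,*
$$\mathbf L_b(\mathsf{OPT}^c)\le Ce^{-c/R_N}+C\min\Big\{\frac{\log M}M,\ e^{-c\eta M}\Big\}.$$

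The choice $N=0$ needs no assumption on cuts, and gives $C\min\{\log d/d,\,e^{-c\eta d}\}$. The main application is the following.

**Corollary 3.2 (growing cuts).** *Let $\alpha,\gamma>0$, and suppose that $x(\partial S)\ge\gamma d\,(w(S)/d)^\alpha$ whenever $d<w(S)\le W/4$. Then*
$$\mathbf L_b(\mathsf{OPT}^c)\le Ce^{-cd}+C\frac{\log\Lambda_b}{\Lambda_b}.$$

Indeed, we can take $M\ge W/8$ with $R_N\le C/d$. The market of [2] has two types, so the hypothesis is vacuous there. The case $\alpha=1$ covers all expanders.

Call the market *$\gamma$-connected* if $x(\partial S)\ge\gamma d$ whenever both $S$ and $V\setminus S$ have weight at least $d/2$.

**Theorem 3.3.** *In every $(d,\eta)$-thick, $\gamma$-connected market,*
$$\mathbf L_b(\mathsf{OPT}^c)\le C(\eta_*-\eta)_++Ce^{-cd},\qquad\text{where}\quad\eta_*=\frac d{\Lambda_b}+2e^{-cd^{2/3}}.$$

### 3.2 Lower Bounds

The *lattice market* on $\mathbb Z_n^k$ has one type of each side at every site. Their rates are $(1+\eta)d/(2k+1)$ and $d/(2k+1)$. Agents of opposite sides are compatible exactly when their sites are equal or adjacent. This market is regular.

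**Theorem 3.4.** *Consider a regular market, and put $D=(1+\eta)d$.*

1. *$\mathbf L_b(\mathsf{OPT})\ge(1-D\eta)/(1+2D)$ and $\mathbf L_b(\mathsf{OMN})\ge e^{-D}/(1+D)$.*
2. *If the market consists of disjoint two-type markets with $p=1$ and both rates equal to $d$, then $\mathbf L_b(\mathsf{OMN})\ge c/d$.*
3. *Let $d\ge C$ and $\ell=\lceil e^{Cd^{2/3}}\rceil$. In the lattice market with $k=1$, $n\ge\ell$ and $\eta\le1/\ell$, we have $\mathbf L_b(\mathsf{OMN})\ge1/(2\ell)$.*

Part 1 follows the arguments of [1].

**Corollary 3.5.** *Consider the lattice market with $d$ large and $n\ge e^d$. For both $\mathsf{OPT}^c$ and $\mathsf{OMN}$, the loss $\mathbf L_b$ is $e^{-\Theta(d)}$ if $k\ge2$, or if $k=1$ and $\eta\ge e^{-cd^{2/3}}$. It is $e^{-\Theta(d^{2/3})}$ if $k=1$ and $\eta\le e^{-Cd^{2/3}}$.*

*Proof.* Every link has weight $d/(2k+1)^2$, so the market is connected. Let $w(S)\le W/4$. On each side, $S$ occupies at most half of the sites. Two types of the same side at adjacent sites are joined by a path of two links. Hence the edge-isoperimetric inequality for the grid [22] gives $x(\partial S)\ge cd\,|S|^{1-1/k}$. Now apply Corollary 3.2 and Theorems 3.3 and 3.4. ∎

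**Remark.** The upper bounds also apply to non-bipartite markets. Assign each arriving agent to a side by a fair coin, and check the cut conditions in the resulting market.

## 4 Performance Analysis: Proof Overview

Orient every link from $\mathcal A$ to $\mathcal B$. For a flow $j$ on the links, let $(\operatorname{div}j)_v$ be the outflow from $v$ minus the inflow.

Our algorithm keeps a *record* $\mathcal F_t$, which determines a martingale $\zeta(t)\in\mathbb R^V$, called the *noise*. A *controller* uses the past record to choose a flow $j(t)$ and a *residual* $r(t)\in\mathbb R^V$. These determine the *deviation*
$$h(t)=\zeta(t)-\int_0^t(\operatorname{div}j+r)\,ds.\tag{2}$$
Here $h$ is absorbed by the pools, $j$ changes the matching rates, and $r$ is absorbed by spare $\mathcal A$-agents. Each has limited capacity. The *overflow* $\mathcal O$ of the controller is the limit superior of the time average of
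$$\frac1W\Big(\sum_vw_v\Pr\big[|h_v|>\tfrac{w_v}{16}\big]+\sum_e\mathbb E\big(|j_e|-\tfrac{x_e}{16}\big)_++\sum_v\mathbb E\big(|r_v|-\tfrac{\eta w_v}{16}\big)_+\Big).$$

Let $\mathcal H$ be the space of functions on $V$ with norm $\|f\|^2=\sum_vw_vf(v)^2$. Define
$$P_v(u)=\frac{x_{uv}}{w_uw_v},\qquad \bar f(u)=\sum_v\frac{x_{uv}}{w_u}|f(v)|.$$
Thickness gives $P_v\le1/d$ and $\|P_v\|^2\le1/d$. By the Jensen and Cauchy–Schwarz inequalities,
$$\|\bar f\|\le\|f\|,\qquad\max\bar f\le\|f\|/\sqrt d,\qquad\bar f=P_v\ \text{ for }f=\mathbf 1_v/w_v.\tag{3}$$

**Proposition 4.1.** *For every controller, the algorithm of Section 5 has $\mathbf L_b\le C(\mathcal O+e^{-d/32})$. Moreover, for deterministic functions $f_s$ with $\bar f_s\le1/4$,*
$$\mathbb E\Big[\exp\int_{t_1}^{t_2}\sum_vf_s(v)\,d\zeta_v(s)\ \Big|\ \mathcal F_{t_1}\Big]\le\exp\Big(8\int_{t_1}^{t_2}\|\bar f_s\|^2ds\Big).\tag{4}$$

**Proposition 4.2.** *For $1\le\vartheta\le1/R_N$, some controller has $\mathcal O\le C(\vartheta/M-\eta)_++Ce^{-c\vartheta}$.*

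**Proposition 4.3.** *In a $\gamma$-connected market, some controller has $\mathcal O\le C(\eta_*-\eta)_++Ce^{-cd}$.*

Theorem 3.3 follows at once. For Theorem 3.1, use $\vartheta=\min\{1/R_N,\eta M\}$ and $\vartheta=\min\{1/R_N,C\log M\}$. The corresponding bound is trivial when $\vartheta<1$.

## 5 The Pool as a Poisson Process

This section proves Proposition 4.1.

### 5.1 The Algorithm

Put $\sigma_v=1$ on $\mathcal A$ and $\sigma_v=-1$ on $\mathcal B$. Let $\hat h_v,\hat\jmath_e,\hat r_v$ be $h_v,j_e,r_v$, clipped to absolute values at most $w_v/8$, $x_e/16$ and $\eta w_v/16$, respectively. For a link $e=uv$ with $v\in\mathcal B$, set
$$y_e=x_e+\hat\jmath_e-\hat r_vx_e/w_v\in[\tfrac78x_e,\tfrac98x_e].$$
For types $u,v$ on either side, set
$$a_u=\tfrac12\sum_{e\ni u}y_e,\qquad\kappa_{uv}=\frac{y_{uv}}{2a_u},\qquad q_u=\frac{w_u}4+\sigma_u\hat h_u.$$
These quantities satisfy
$$\frac{w_u}8\le q_u\le a_u\le\frac9{16}w_u,\qquad\sum_v\kappa_{uv}=1,\qquad\kappa_{uv}\le\frac{2x_{uv}}{w_u}\le\frac{2p_{uv}w_v}d.\tag{5}$$

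The algorithm maintains a *hidden pool*. It may contain *dummies*, which are fictitious agents with simulated lifetimes and edges. We maintain the following invariant.

> Given the record, the numbers of hidden agents of the types $v$ are independent Poisson variables with means $q_v$. Their remaining lifetimes and the edges among them have their original law.

We start with Poisson numbers of dummies of means $w_v/4$, and use four operations.

1. **Admission.** Every $\mathcal B$-agent joins the hidden pool. Arrivals of type $u\in\mathcal A$ are thinned at random to the rate $w_u-\hat r_u-\sum_vx_{uv}\hat r_v/w_v$. This rate lies in $[0,\lambda_u]$.

2. **Activation.** Each hidden agent of type $u$ is activated at rate $a_u/q_u\ge1$. Her own criticality supplies rate one, and an artificial clock supplies the rest. An activated agent leaves the hidden pool and searches immediately.

3. **Search.** Let the searching agent have type $u$. Each hidden agent compatible with her, of a type $v$ with $\kappa_{uv}>0$, draws an independent uniform mark from $[0,p_{uv}q_v/\kappa_{uv}]$. Let $Y$ be the minimum of $d/32$ and all the marks. If $Y<d/32$, she is paired with the owner of the least mark. Otherwise the search fails and she is abandoned.

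4. **Correction.** Whenever the conditional mean of a type would fall below $q_v$, we add a Poisson number of dummies. Whenever it would exceed $q_v$, we discard hidden agents independently at random. Corrections are made continuously between searches, and immediately after each search.

The record consists of the time, the type $u$ and the value $Y$ of each search. Note that every hidden agent who becomes critical performs a search.

### 5.2 The Invariant

Between activations, all rates are deterministic given the record. By the marking theorem for Poisson processes, the hidden pool remains Poisson. Activations of type $u$ occur with intensity $a_u$, and the conditional mean of that type decreases at rate $a_u$. Observing an activation does not change the conditional law of the other agents.

By (5), every interval of marks has length at least $d/16$. So the marks of type $v$ in $[0,d/32]$ form a Poisson process of rate $\kappa_{uv}$, and all marks together have rate one. Hence $Y$ is a mean-one exponential variable truncated at $d/32$. By the strong Markov property, the remaining agents are independent of $Y$ and Poisson with means $q_v-Y\kappa_{uv}$. Only edges of the departing agent were examined. Corrections also preserve Poisson laws, so the invariant holds.

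Define the noise by
$$\zeta_v(t)=-\sigma_v\Big(\sum_{\text{searches up to }t}Y\kappa_{uv}-(1-e^{-d/32})\int_0^ta_v\,ds\Big).$$
It is a martingale, since $\sum_ua_u\kappa_{uv}=a_v$ and $\mathbb EY=1-e^{-d/32}$. Its jumps have size at most $w_v/16$.

At a search of type $u$, the integral in (4) jumps by some $X$ with $|X|\le2\bar f_s(u)Y$. For $z=2\bar f_s(u)\le1/2$, we get
$$\mathbb E[e^X-1-X]\le\frac{z^2}{1-z}\le8\bar f_s(u)^2.$$
As $a_u\le w_u$, the usual exponential supermartingale gives (4).

### 5.3 Bounding the Loss

On either side, the admission rate minus $2a_v$ equals $-\sigma_v(\operatorname{div}\hat\jmath+\hat r)_v$. So operations 1–3 change the conditional mean of type $v$ by
$$\sigma_v\big(d\zeta_v-(\operatorname{div}\hat\jmath+\hat r)_v\,dt\big)+e^{-d/32}a_v\,dt.$$
The required change is $\sigma_v\,d\hat h_v$. By (2), the correction has total variation at most
$$|d(h_v-\hat h_v)|+\big(|\operatorname{div}(j-\hat\jmath)|_v+|r_v-\hat r_v|+e^{-d/32}w_v\big)dt.$$
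The first term vanishes unless $|h_v(t-)|>w_v/16$, and it is always at most $|dh_v|$. The conditional rate of $|dh_v|$ is at most $2w_v+|\operatorname{div}(j-\hat\jmath)|_v+|r_v-\hat r_v|$. Hence dummies and discards occur at long-run expected rate at most $CW(\mathcal O+e^{-d/32})$.

Failed searches occur at rate at most $We^{-d/32}$. A real $\mathcal B$-agent perishes only if she is discarded, fails her search, or is paired with a dummy. Dividing by $\Lambda_b=W/2$ proves Proposition 4.1. ∎

## 6 Upper Bounds of Loss

### 6.1 Markets with Growing Cuts

We prove Proposition 4.2. Its hypothesis gives $R_N<\infty$. Set
$$b_k=\frac2{\sqrt d}+\sum_{i=1}^k\frac{\sqrt{m_i}}{\Phi_i},\qquad\beta_k=\sum_{i=0}^kb_i.$$
By (1) and the definition of $\Phi_i$,
$$\min\{\sqrt{w(S)},\ w(S)/\sqrt d\}\le b_k\,x(\partial S)\qquad\text{if }w(S)\le m_k.\tag{6}$$
Summing geometric series gives $\sum_{k\le N}\beta_k/\sqrt{m_k}\le CR_N$.

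A family $A=(A_v)$ in $\mathcal H$ acts on vectors by $(A\zeta)_v=w_v\sum_uA_v(u)\zeta_u$. A family $B=(B_e)$ in $\mathcal H$ produces the flow $(B\zeta)_e=x_e\sum_uB_e(u)\zeta_u$. The next lemma spreads the noise over weight $m_k$, with a bound that holds on *every* link.

**Lemma 6.1.** *For each $k\le N$ there are $A^k,B^k$ with*
$$P=A^k+\operatorname{div}B^k,\qquad\max_v\|A_v^k\|\le2/\sqrt{m_k},\qquad\max_e\|B_e^k\|\le6\beta_k.$$

*Proof.* For $\phi:V\to\mathcal H$ and $e=uv$, write $\nabla_e\phi=\phi_u-\phi_v$. By separation of convex sets, it suffices to show that
$$\sum_vw_v\langle P_v,\phi_v\rangle\le\frac2{\sqrt{m_k}}\sum_vw_v\|\phi_v\|+6\beta_k\sum_ex_e\|\nabla_e\phi\|\quad\text{for all }\phi.\tag{7}$$
Write $\phi=\int_0^\infty\phi^s\,ds$, where $\phi_v^s=(\phi_v/\|\phi_v\|)\mathbf 1\{\|\phi_v\|>s\}$. The triangle inequality gives $\int\|\nabla_e\phi^s\|\,ds\le3\|\nabla_e\phi\|$. So it is enough to prove (7) with $2\beta_k$ in place of $6\beta_k$, for $\phi$ that has unit norm on a set $S$ and vanishes elsewhere.

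Choose $\delta_e>\|\nabla_e\phi\|$, and put $c_e=x_e/\delta_e$ and $\Theta=\sum_ex_e\delta_e$. Let $\psi_v(t)\in\mathcal H$ solve the heat equation
$$w_v\psi_v'=\sum_uc_{uv}(\psi_u-\psi_v),\quad\psi_v(0)=P_v\quad(v\in S),\qquad\psi_v=0\quad(v\notin S).$$
The maximum principle, and the fact that mass can only be lost, give
$$0\le\psi_v(z)\le\frac1d,\qquad\sum_vw_v\psi_v(z)\le1,\qquad\sum_zw_z\psi_v(z)\le1.\tag{8}$$
Define
$$Q=\sum_vw_v\|\psi_v\|^2,\qquad\mathcal E=\sum_ec_e\|\nabla_e\psi\|^2,\qquad\Gamma=\sum_vw_v\langle\psi_v,\phi_v\rangle.$$
Then $Q'=-2\mathcal E$, $|\Gamma'|\le\sqrt{\Theta\mathcal E}$, and $Q(0)\le w(S)/d$.

Fix $z$ and $i\le k$, and let $S_s=\{v:\psi_v(z)>s\}$. For $1/m_i\le s\le1/d$, (8) gives $w(S_s)\le1/s\le m_i$. Thus (6) yields $\sqrt s\,w(S_s)\le b_i\,x(\partial S_s)$. Integrating $2s\,w(S_s)$ over $s$, we obtain
$$\sum_vw_v\psi_v(z)^2\le\frac2{m_i}\sum_vw_v\psi_v(z)+2b_i\sum_{e=uv}x_e|\nabla_e\psi(z)|\sqrt{\psi_u(z)+\psi_v(z)}.$$
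Multiply by $w_z$, sum over $z$, and use Cauchy–Schwarz and the last part of (8). This gives
$$Q\le\frac{2w(S)}{m_i}+2b_i\sqrt{2\Theta\mathcal E}.$$
Consequently, while $Q\ge4w(S)/m_i$, the energy $\mathcal E$ is bounded away from zero, and
$$|\Gamma'|\le\frac{\Theta\mathcal E}{\sqrt{\Theta\mathcal E}}\le2\sqrt2\,b_i\Theta\,\frac{-Q'}Q.$$
So $Q$ falls from at most $4w(S)/m_{i-1}$ to $4w(S)/m_i$ in finite time, and meanwhile $\Gamma$ changes by at most $2b_i\Theta$.

Stop when $Q\le4w(S)/m_k$. At that time $\Gamma\le\sqrt{Q\,w(S)}\le2w(S)/\sqrt{m_k}$. Hence $\Gamma(0)\le2w(S)/\sqrt{m_k}+2\beta_k\Theta$. Letting $\delta_e\downarrow\|\nabla_e\phi\|$ finishes the proof. ∎

*Proof of Proposition 4.2.* Take $A^0=P$ and $B^0=0$. Let $\tau_k=\beta_k\sqrt{m_k}$ and $\tau=M/\vartheta$. Then $\tau_{k+1}\ge\sqrt2\,\tau_k$, and $\tau\ge1$ because $\vartheta\le d$. For $\theta>0$, define the filtered noise
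$$Z^\theta(t)=\int_0^te^{-(t-s)/\theta}d\zeta(s).$$
Note that $I-P=\operatorname{div}F$, where $(F\zeta)_{uv}=x_{uv}(\zeta_u/w_u-\zeta_v/w_v)$. Our controller is
$$j=FZ^1+\sum_{k=1}^N\frac{(B^k-B^{k-1})Z^{\tau_k}}{\tau_k},\qquad r=\frac{A^NZ^\tau}\tau.$$
Since $dZ^\theta=d\zeta-Z^\theta dt/\theta$, telescoping shows that (2) is solved by
$$h=(I-P)Z^1+\sum_{k=1}^N(A^{k-1}-A^k)Z^{\tau_k}+A^NZ^\tau.$$

Each of $h_v/w_v$, $j_e/x_e$ and $\tau r_v/w_v$ has the form $X=\int_0^t\sum_uf_{t-s}(u)\,d\zeta_u(s)$ with deterministic $f$. By (3) and Lemma 6.1, $\max\bar f_s\le C/d$ and
$$\|\bar f_s\|\le C\Big(\frac{e^{-s}}{\sqrt d}+\sum_{k=1}^N\frac{e^{-s/\tau_k}}{\sqrt{m_k}}+\frac{e^{-s/\tau}}{\sqrt M}\Big).$$
In $L^2(0,\infty)$, the functions $\tau_k^{-1/2}e^{-s/\tau_k}$ have inner products at most $2^{-|k-k'|/4}$. Hence
$$\int\|\bar f_s\|^2ds\le C\Big(\frac1d+\sum_k\frac{\tau_k}{m_k}+\frac\tau M\Big)\le C\Big(R_N+\frac1\vartheta\Big)\le\frac C\vartheta.$$
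Apply (4) to $\pm c\vartheta f$, with $c$ small. This gives $\Pr[|X|>z]\le2e^{-c\vartheta z}$ for all $z\ge1/16$, which bounds the first two terms of the overflow. For the third, use
$$\big(|X|/\tau-\eta/16\big)_+\le(1/\tau-\eta)_++(|X|-1/16)_+.\qquad∎$$

### 6.2 Connected Markets

We prove Proposition 4.3 by reducing it to the following statement about a path. Its proof is in the Appendix.

**Lemma 6.2.** *Let $\ell=2^L\ge2$ and $K\ge CL^{3/4}$. Let $g(i,t)$, $1\le i,t\le\ell$, be independent standard Gaussians. There are $H(i,t)$, $1\le i\le\ell$, and $J(i,t)$, $0\le i\le\ell$, with the following properties. They depend only on $g(\cdot,1),\dots,g(\cdot,t)$, they are bounded by $K$ in absolute value, and $H(\cdot,0)=0$. With probability at least $1-2e^{-K^2/2}$,*
$$H(i,t)-H(i,t-1)=g(i,t)+J(i-1,t)-J(i,t)\quad\text{for all }i,t.\tag{9}$$

A *tour* consists of the following data:

- *cells* $\mu_1,\dots,\mu_n\in\mathbb R_+^V$ with $\sum_i\mu_i=w$ and $d/2\le\mu_i(V)\le d$;
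- a *center* $z_i\in V$ for each cell;
- paths $\Pi_{iv}$ from $v$ to $z_i$, and paths $\Pi_i$ from $z_i$ to $z_{i+1}$, with indices modulo $n$.

Its *load* on a link $e$ is $\sum_{i,v}\mu_i(v)\mathbf 1\{e\in\Pi_{iv}\}+d\sum_i\mathbf 1\{e\in\Pi_i\}$.

**Lemma 6.3.** *In a $\gamma$-connected market, some distribution on finitely many tours has expected load at most $Cx_e$ on every link.*

*Proof.* By the minimax theorem, it suffices to fix lengths $\delta_e\ge0$ and find a tour whose length-weighted load is at most $C\Theta$, where $\Theta=\sum_ex_e\delta_e$. The tours constructed below come from a finite family. Distances refer to the lengths $\delta$.

Let $\rho_v$ be the least radius of a closed ball around $v$ of weight at least $d/2$. Half of the link weight at $v$ lies on links of length at most $2\sum_ux_{uv}\delta_{uv}/w_v$. Their other endpoints weigh at least $d/2$, by thickness. So $\sum_vw_v\rho_v\le4\Theta$.

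Scan the types in order of increasing $\rho_v$. Make $v$ a center if all earlier centers are farther than $4\rho_v$ from it. Assign every type to a nearest center, along a shortest path. These paths cost at most $16\Theta$.

Distinct centers $z,z'$ are farther apart than $4\max\{\rho_z,\rho_{z'}\}$. So a type $u$ within $\rho_z$ of $z$ is assigned to $z$. It also has $\rho_u\ge3\rho_z/4$. Indeed, some center $z'$ with $\rho_{z'}\le\rho_u$ lies within $4\rho_u$ of $u$, and either $z'=z$ or this distance exceeds $3\rho_z$. Thus every cluster weighs at least $d/2$, and $d\sum_z\rho_z\le C\Theta$. Split each cluster into equal cells of weight in $[d/2,d]$.

It remains to join the centers. A minimum spanning tree on them has length $\int_0^\infty(n(s)-1)\,ds$. Here $n(s)$ counts the classes obtained by merging centers at distance at most $s$. The classes containing a center with $\rho_z\ge s/4$ contribute at most $4\sum_z\rho_z$ in total.

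Let $n'(s)$ count the other classes. Their closed $s/2$-neighborhoods $U$ are disjoint, and each weighs at least $d/2$. Hence $\gamma d\,(n'(s)-1)\le\sum_Ux(\partial U)$. Suppose a link $uv$ has $u\in U$ and $v\notin U$. If $u$ is at distance $\Delta$ from its nearest center, then that center is in the class of $U$, and so $\Delta\le s/2<\Delta+\delta_{uv}$. Therefore $\int\sum_Ux(\partial U)\,ds\le4\Theta$.

The tree thus has length at most $C\Theta/d$. Traversing it twice orders the cells and gives the paths $\Pi_i$. ∎

To pass from our noise to Gaussians, we use van Handel's comparison theorem [23]:

> If $X\in\mathbb R^\ell$ is centered and $\Pr[|\langle\theta,X\rangle|>z]\le2e^{-z^2/2}$ for all unit vectors $\theta$ and all $z$, then $\mathbb EF(X)\le\mathbb EF(Cg)$ for every convex $F$. Here $g$ is standard Gaussian and $C$ is universal.

By Strassen's theorem, $X$ and $g$ can then be coupled so that $X=C\,\mathbb E[g\mid X]$.

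*Proof of Proposition 4.3.* We work in rounds of unit length. The controls computed at the end of round $t$ are applied, at constant rates, during round $t+1$. So the conditional law of $\Delta(t)=\zeta(t)-\zeta(t-1)$ is already determined at time $t-1$.

Fix a small constant $\varepsilon>0$, and put $K=c\varepsilon\sqrt d$. Let $\ell$ be the largest power of two that is at most $W/d$ and is allowed by Lemma 6.2. Then $1/\ell\le\eta_*$ and $\ell\le e^{Cd^{2/3}}$.

*Step 1: one window.* Fix a tour, and define the cell noise $y_i(t)=\sum_v\mu_i(v)\Delta_v(t)/w_v$. A *window* consists of $\ell$ consecutive cells and $\ell$ consecutive rounds. Let $y\in\mathbb R^\ell$ be its noise in one round. By (3) and (4), conditionally on the past,
$$\mathbb Ee^{\langle\theta,y\rangle}\le e^{8d\|\theta\|_2^2}\qquad\text{for }\|\theta\|_\infty\le1/4.$$
Put $y'=y\,\mathbf 1\{\|y\|_\infty\le d\}$. For arbitrary $\theta$, the coordinates with $|\theta_i|>1/4$ contribute at most $4d\|\theta\|_2^2$ to $\langle\theta,y'\rangle$. So $\mathbb Ee^{\langle\theta,y'\rangle}\le2e^{12d\|\theta\|_2^2}$ for all $\theta$.

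Let $y''$ be $y'$ minus its conditional mean. Then $y''/(C\sqrt d)$ satisfies the hypothesis of the comparison theorem. Also $\mathbb E|y_i-y_i''|\le Ce^{-cd}$, since $\Pr[\|y\|_\infty>d]\le2\ell e^{-d/32}$.

Apply the coupling in each round, conditionally on the past. We obtain independent standard Gaussian vectors $g(t)$ with $y''(t)=C\sqrt d\,\mathbb E[g(t)\mid\mathcal F_t]$. Given $\mathcal F_t$, the vectors $g(s)$ with $s\le t$ are independent of the later record.

Feed these vectors to Lemma 6.2, multiply its output by $C\sqrt d$, and take conditional expectations given the record. The resulting storage and flows are adapted to the record and bounded by $\varepsilon d$. They satisfy (9) with $y$ in place of $g$, up to an error of expected absolute value at most $Ce^{-cd}$ at each cell and round.

*Step 2: all windows.* In each window, move the two boundary flows into the residual. Move the final storage into the residual of the next round. Add the solutions of all windows, each with weight $\ell^{-2}$.

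After the first $\ell$ rounds, whose cost is irrelevant, each cell and round lies in $\ell^2$ windows. It receives a boundary term from at most $3\ell$ windows. We obtain
$$H_i(t)-H_i(t-1)=y_i(t)+J_{i-1}(t)-J_i(t)-R_i(t),$$
where $|H_i|,|J_i|\le\varepsilon d$ and $\mathbb E(|R_i|-3\varepsilon d/\ell)_+\le Ce^{-cd}$.

*Step 3: the network.* Distribute $H_i$ and $R_i$ over the types in proportion to $\mu_i$. This defines $H_v$ and $r_v$. Send $J_i$ along $\Pi_i$, and send
$$\mu_i(v)\Big(\frac{\Delta_v(t)}{w_v}-\frac{H_i(t)-H_i(t-1)+R_i(t)}{\mu_i(V)}\Big)$$
along $\Pi_{iv}$. The contributions at each center cancel. So the resulting flow satisfies
$$H(t)-H(t-1)=\Delta(t)-\operatorname{div}j(t)-r(t).$$

By (3) and (4), $\mathbb E(|\Delta_v|/w_v-\varepsilon)_+\le Ce^{-cd}$. Hence $|j_e|$ is at most $8\varepsilon$ times the load on $e$, plus an error whose expectation is at most $Ce^{-cd}$ times that load. Now average these solutions over the distribution in Lemma 6.3. For small $\varepsilon$,
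$$|H_v|\le\frac{w_v}{32},\qquad\mathbb E\Big(|j_e|-\frac{x_e}{16}\Big)_+\le Ce^{-cd}x_e,\qquad\mathbb E\Big(|r_v|-\frac{w_v}{16\ell}\Big)_+\le Ce^{-cd}w_v.$$
Finally, for $t\le s\le t+1$, equation (2) gives
$$h(s)=\zeta(s)-\zeta(t)+(t+1-s)\big(\Delta(t)+H(t-1)\big)+(s-t)H(t).$$
So $\Pr[|h_v|>w_v/16]\le Ce^{-cd}$ by (4). Thus $\mathcal O\le C(1/\ell-\eta)_++Ce^{-cd}$. ∎

## 7 Lower Bounds

We prove Theorem 3.4.

**Part 1.** Let $N_a,N_b$ be the expected numbers of agents who perish by time $T$. Without departure information, every critical agent in the pool perishes. So $N_a+N_b$ equals the expected time integral of the pool size.

Edges are created at a rate of at most $D$ times the pool size, so the expected number of matches is at most $D(N_a+N_b)$. This number equals $\Lambda_bT-N_b-O(1)$, and $N_a=N_b+\eta\Lambda_bT+O(1)$. Hence $1-\mathbf L_b\le D(2\mathbf L_b+\eta)$.

Next, consider a $\mathcal B$-agent with lifetime $s$. The number of compatible agents whose stay overlaps hers is Poisson with mean at most $D(1+s)$. So she is isolated with probability at least $\int_0^\infty e^{-s}e^{-D(1+s)}ds=e^{-D}/(1+D)$.

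**Part 2.** Consider one component during an interval of length $\ell\ge1$. The positive part of the excess of $\mathcal B$-arrivals over $\mathcal A$-arrivals has mean at least $c\sqrt{d\ell}$. A pair with exactly one arrival in the interval contains an agent whose stay covers an endpoint. There are at most $4d$ such agents in expectation. For $\ell=Cd$, at least $d$ of the $d\ell$ expected $\mathcal B$-arrivals therefore remain unmatched.

**Part 3.** Give each agent a uniform position in a unit interval representing her site. Then arrivals are homogeneous Poisson processes in space and time, and compatible agents are within distance $2$.

We use the following theorem [10, 12]. Take two independent samples of $\nu$ uniform points in a square, and allow each point of the first to be matched to a point of the second above it and to its right. With probability tending to one, a maximum matching leaves at least $c\sqrt\nu(\log\nu)^{3/4}$ points unmatched. By Hall's theorem, some upward-closed set then contains that many more points of the first sample than of the second.

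Apply this to an $\ell\times\ell$ space-time box, with $\nu=\lfloor d\ell^2/3\rfloor$. Since $\eta\le1/\ell$, the actual numbers of arrivals differ from $\nu$ by $O(d\ell)$ in expectation. So there is a random upward-closed subset $U$ of the box in which the expected excess of $\mathcal B$-arrivals is at least
$$c\sqrt d\,\ell(\log\ell)^{3/4}-Cd\ell.$$

Suppose that a matched pair has exactly one arrival in $U$. Let its earlier agent arrive at $(z,t)$ with lifetime $s$. Then the rectangle $[z-2,z+2]\times[t,t+s]$ meets $\partial U$.

The boundary of $U$ is covered by one of at most $C^\ell$ fixed families of $O(\ell)$ unit squares, each made of a staircase and the perimeter of the box. For each family, the number of agents whose rectangles meet it is Poisson with mean $O(d\ell)$. A Chernoff bound and a union bound show that the expected maximum over the families is also $O(d\ell)$.

Hence, in expectation, at least $c\sqrt d\,\ell(\log\ell)^{3/4}-Cd\ell$ of the $\mathcal B$-agents arriving in the box remain unmatched. This is at least $d\ell/3$ when $\log\ell$ is a large enough multiple of $d^{2/3}$. The box receives $d\ell^2/3$ such agents in expectation, and disjoint boxes cover at least half of the cycle. The claim follows. ∎

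## 8 Conclusion

The exponential value of waiting does not depend on homogeneous compatibility. It holds in every large thick market with growing cuts, and in every large connected one with a very small excess supply. In regular markets of these kinds, notice of imminent departures achieves the omniscient exponent up to a constant factor. For balanced connected markets, the worst exponent is exactly $2/3$.

We have not determined the constants in the exponents. Our algorithms use the network to set their search weights, and we prove nothing about the unweighted Patient algorithm on general networks. The operators for Theorem 3.1 solve a convex program of polynomial size, but we do not claim that the controller for Theorem 3.3 is efficient.

## Appendix: Proof of Lemma 6.2

We define a convex set $\mathcal G$ of arrays, and show that every array in it can be balanced online. We then split $g$ online into an array of $\mathcal G$ and a remainder of small Euclidean norm.

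### A.1 The Set of Good Arrays

Regard $y\in\mathbb R^{\ell\times\ell}$ as a function on the plane that equals $y(i,t)$ on $(i-1,i]\times(t-1,t]$ and vanishes elsewhere. Write $y(A)$ for its integral over $A$. For convex $D$, let $y^*(D)$ be the supremum of $|y(A)|$ over convex polygons $A\subseteq D$ with at most four vertices.

For standard Gaussian $y$, we have $\operatorname{Var}(y(A)-y(A'))\le|A\triangle A'|$. An area-preserving affine map puts $D$ inside a square of area $O(|D|)$, where these polygons have polynomial covering numbers. Dudley's entropy bound gives
$$\mathbb Ey^*(D)\le C\sqrt{|D|}.\tag{10}$$

Let $\epsilon=L^{-1/2}$. Define the *tube*
$$D(z,k,\theta,b)=z+2^k\big([-2,2]\theta+[-b,b]^2\big).$$
Its area is at most $72b\,4^k$ if $\|\theta\|_\infty\le2$ and $b\le10$.

A *chain* consists of a point $z\in\{0,\dots,\ell\}^2$, directions $\theta_k\in\epsilon\mathbb Z^2\cap[-2,2]^2$, and integers $1\le n_k\le10/\epsilon$, for $0\le k<L$. We require that $\|\theta_{k+1}-\theta_k\|_\infty\le\epsilon n_k$. Let $\mathcal G$ be the set of arrays such that $y^*([0,\ell]^2)\le C_0\ell$ and, for every chain,
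$$\sum_k2^{-k}y^*\big(D(z,k,\theta_k,\epsilon n_k)\big)\le C_0\sqrt\epsilon\sum_kn_k^2.\tag{11}$$
This set is compact and convex.

**Claim 1.** *For a large constant $C_0$, the Gaussian measure of $\mathcal G$ is at least $1/2$.*

*Proof.* By (10), the first condition fails with probability at most $1/4$. Also by (10), the left side of (11) has mean at most $C\sqrt\epsilon\sum\sqrt{n_k}$. For any sets $A_k$ and any signs,
$$\Big\|\sum_k\pm2^{-k}\mathbf 1_{A_k}\Big\|_2^2\le3\sum_k4^{-k}|A_k|.$$
So the left side of (11) has squared Lipschitz constant at most $216\epsilon\sum n_k$. By Gaussian concentration, (11) fails with probability at most $\exp(-C_1\sum n_k^2)$, where $C_1\to\infty$ as $C_0\to\infty$.

The number of chains with given $(n_k)$ is at most
$$(\ell+1)^2(4/\epsilon+1)^2\prod_k(2n_k+1)^2\le\prod_kCn_k^2.$$
The total failure probability of (11) is thus at most $(\sum_{n\ge1}Cn^2e^{-C_1n^2})^L\le1/4$. ∎

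### A.2 Balancing a Good Array

Let $\mathcal T$ be the tree of all prefixes $y_{\le t}=(y(\cdot,1),\dots,y(\cdot,t))$ of arrays in $\mathcal G$. Its edges have unit length, and depth is time. The *past* of a node is its path to the root.

On $[0,\ell]\times\mathcal T$, with horizontal coordinate $u$, define the form
$$\omega=\Big(\int_0^uy(u',t)\,du'\Big)dt,$$
where $y$ is read from the current tree edge. We consider walks on $\{0,\dots,\ell\}\times\{\text{nodes}\}$. A step either changes $u$ by one or crosses one tree edge.

**Claim 2.** *Every closed walk $Z(s)$, $s\in\mathbb Z/n\mathbb Z$, satisfies $|\oint\omega|\le CL^{3/4}n$.*

*Proof.* Let $I(X,X')$ be the integral of $\omega$ along the *straight path* from $X$ to $X'$, on which both coordinates move along geodesics at constant speed. This path lies first in the past of $X$ and then in the past of $X'$. Put
$$\Sigma_k=2^{-k}\sum_sI\big(Z(s),Z(s+2^k)\big).$$
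Then $\Sigma_0=\oint\omega$. Along each of the two parts of a straight path, the integral is $\pm y(A)$ for some $y\in\mathcal G$ and a trapezoid $A$ bounded by the line $u=0$. Hence $|\Sigma_L|\le2C_0n$. Furthermore,
$$\Sigma_k-\Sigma_{k+1}=2^{-k-1}\sum_sT_k(s),\tag{12}$$
where $T_k(s)$ is the integral of $\omega$ around the triangle with vertices $X_-=Z(s-2^k)$, $X_0=Z(s)$ and $X_+=Z(s+2^k)$.

*Most triangles are thin.* Let $u_-,u_0,u_+$ be the horizontal coordinates of the vertices. Their tree coordinates span a tripod with legs of lengths $l_-,l_0,l_+$. Put
$$e_k(s)=|2u_0-u_--u_+|+|l_--l_+|+2l_0\le4\cdot2^k.$$
In the Euclidean product metric,
$$2|X_-X_0|^2+2|X_0X_+|^2-|X_-X_+|^2=(2u_0-u_--u_+)^2+(l_--l_+)^2+4l_0^2+4l_0(l_-+l_+),$$
which is at least $e_k(s)^2/3$. The quantities $4^{-k}\sum_s|Z(s)Z(s+2^k)|^2$ are nonnegative and equal $n$ for $k=0$. Telescoping them gives
$$\sum_{k<L}\sum_s4^{-k}e_k(s)^2\le12n.\tag{13}$$

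*Triangles lie in tubes.* Write $u(s)$ and $t(s)$ for the horizontal coordinate and the depth of $Z(s)$. Define
$$\theta_k^\pm(s)=2^{-k}\Big(u(s\pm2^k)-u(s),\ -\operatorname{dist}_{\mathcal T}\big(Z(s),Z(s\pm2^k)\big)\Big),$$
$$b_k^\pm(s)=2^{-k}\big(e_k(s)+e_k(s\pm2^k)\big)\le8.$$
Then $\|\theta_{k+1}^\pm(s)-\theta_k^\pm(s)\|_\infty\le b_k^\pm(s)/2$. Let $D_k^\pm(s)$ be the tube at $(u(s),t(s))$ with these parameters. Let $M_k^\pm(s)=y^*(D_k^\pm(s))$, where $y\in\mathcal G$ is a fixed completion of the prefix of $Z(s)$.

Each leg of the tripod is traversed by two sides of the triangle, in opposite directions. Straighten the tree geodesic from $X_-$ to $X_0$, so that in the resulting plane $X_-=(u_-,0)$ and $X_0=(u_0,l_-+l_0)$. Put $\xi=X_0-X_-$. Over each of the first two legs, if it has positive length, the two sides enclose a planar triangle with two vertices on the segment $X_-X_0$. The third vertices are, respectively,
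$$X_-+\lambda(u_+-u_-,\ l_-+l_+),\qquad\lambda=\frac{l_-}{l_-+l_+},$$
$$X_0+\lambda'(u_+-u_0,\ -l_0-l_+),\qquad\lambda'=\frac{l_0}{l_0+l_+}.$$
They are within $e_k(s)$, in the maximum norm, of $X_-+2\lambda\xi$ and $X_0+\lambda'\xi$. For the second, use $\lambda'(2l_0+l_-+l_+)\le2l_0+|l_--l_+|$. So both planar triangles lie within $e_k(s)$ of the segment $X_-+[0,2]\xi=X_0+[-1,1]\xi$.

Cut them at the last common ancestor of $X_-$ and $X_0$. Each splits into at most two trapezoids. In the $(u,t)$-plane, one lies in the past of $X_-$ and inside $D_k^+(s-2^k)$. The other lies in the past of $X_0$ and inside $D_k^-(s)$. Each contributes $\pm y(A)$ to $T_k(s)$. The third leg is symmetric to the first. Therefore
$$|T_k(s)|\le2M_k^+(s-2^k)+2M_k^-(s)+M_k^+(s)+M_k^-(s+2^k).\tag{14}$$

*Summation.* Fix $s$ and a sign. Round the directions $\theta_k^\pm(s)$ to $\epsilon\mathbb Z^2$, and put $n_k=\lceil b_k^\pm(s)/\epsilon\rceil+1$. This is a chain whose tubes contain the $D_k^\pm(s)$. So (11) gives
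$$\sum_k2^{-k}M_k^\pm(s)\le C_0\sqrt\epsilon\Big(2L\sum_kb_k^\pm(s)^2+8L\Big).$$
Sum over $s$ and use (13). With (12) and (14), this yields $|\Sigma_0-\Sigma_L|\le C\sqrt\epsilon\,Ln=CL^{3/4}n$. ∎

Let $K_0=CL^{3/4}$ be the constant in Claim 2. Give the step from $X$ to $X'$ the cost $K_0+I(X,X')$. No closed walk has negative cost. So the infimum $U(X)$ of the costs of walks from $(0,\text{root})$ to $X$ is finite. For every step,
$$|U(X')-U(X)-I(X,X')|\le K_0.$$
The function $U$ is Borel. Indeed, walks have countably many combinatorial shapes, and each shape gives the minimum of a linear function over a compact set.

For $y\in\mathcal G$, write $U(i,t)=U(i,y_{\le t})$, and define
$$H(i,t)=U(i,t)-U(i-1,t)-U(i,0)+U(i-1,0),$$
$$J(i,t)=\sum_{i'\le i}y(i',t)-U(i,t)+U(i,t-1).$$
These depend only on $y_{\le t}$ and satisfy (9) with $y$ in place of $g$. They are bounded by $2K_0$, which is at most $K/2$ if the constant in Lemma 6.2 is large.

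### A.3 Splitting the Noise

We use Maurey's inequality [21]. For a standard Gaussian vector $g$ and measurable $f$ with values in $[0,\infty]$, not almost everywhere infinite,
$$\mathbb E\exp\Big(\inf_y\big\{f(y)+\|g-y\|_2^2/4\big\}\Big)\le1/\mathbb Ee^{-f(g)}.$$

Let $\pi_t(y_{\le t})$ be the probability that a Gaussian completion of $y_{\le t}$ lies in $\mathcal G$. This function is upper semicontinuous, and it is log-concave by Prékopa's theorem. At time $t$, choose $y(\cdot,t)$ as the unique minimizer of
$$-\log\pi_t(y_{\le t})+\|g(\cdot,t)-y(\cdot,t)\|_2^2/4,$$
and put $v=g-y$. By Maurey's inequality, $\exp(\sum_{s\le t}\|v(\cdot,s)\|_2^2/4)/\pi_t$ is a supermartingale. It starts at $1/\pi_0\le2$. Hence $y\in\mathcal G$ almost surely, and
$$\Pr\big[\|v\|_2^2>2K^2\big]\le2e^{-K^2/2}.\tag{15}$$

### A.4 Balancing the Remainder

We balance $v$ separately. At time $t$, choose flows bounded by $K/2$ that minimize $\|H(\cdot,t)\|_2$, subject to (9) with $v$ in place of $g$.

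Let $\mu_t=\max\{0,\max_iH(i,t)\}$. Suppose that $\mu_t>0$, and take a maximal interval of $n$ sites on which it is attained. Both flows out of this interval equal $K/2$, since otherwise increasing one would lower the norm. Summing (9) over the interval gives
$$n\mu_t\le n\mu_{t-1}+\sqrt n\,\|v(\cdot,t)\|_2-K.$$
Maximizing over $n$ shows that $\mu_t\le\mu_{t-1}+\|v(\cdot,t)\|_2^2/(4K)$. The minimum is bounded symmetrically. Thus $|H|\le K/2$ outside the event in (15).

Add the solutions for $y$ and $v$, and clip the storage to $[-K,K]$. The clipping has no effect outside the event in (15). This proves Lemma 6.2. ∎
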